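\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pM}{\partial M}
\title{Heat invariants of Riemannian manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for all boundary heat invariants of a compact Riemannian manifold with Dirichlet, Neumann, Robin or mixed boundary conditions. It is built from the Laplacian and distance functions, and extends Polterovich's formula for manifolds without boundary. The range of summation is sharp, and no linear formula in plain powers of the Laplacian exists. As an application we find the optimal factorial bound for the boundary invariants of real analytic manifolds.
\end{abstract}
\maketitle

\section{Introduction and main results}

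\subsection{Heat invariants}
Let $M$ be a compact $d$-dimensional Riemannian manifold with smooth boundary, and let $\Delta=-\tr\nabla^2+W$ be an operator of Laplace type on a vector bundle $V$ over $M$. The basic example is the Laplace--Beltrami operator. Denote by $r$ the distance to $\pM$, by $\nabla_r$ the derivative along the inward normal geodesics, and by $\gamma$ the restriction to $\pM$. Given complementary projections $\Pi_\pm$ and an endomorphism $S$ of $V|_{\pM}$, we impose the {\it mixed boundary conditions}
\begin{equation}\label{bc}
\Pi_-\gamma u=0,\qquad \beta u:=\Pi_+(\gamma\nabla_r u+S\gamma u)=0 .
\end{equation}
They include the Dirichlet ($\Pi_-=1$), Neumann and Robin ($\Pi_+=1$) conditions, as well as the absolute and relative conditions on forms.

For every smooth endomorphism $f$ of $V$ there is an expansion as $t\to0+$ (see [Se], [Gr], [G]):
\begin{multline}\label{trace}
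\operatorname{Tr}(fe^{-t\Delta})\sim\sum_{n\ge0}t^{n-\frac d2}\int_M\tr(fa_n)\\
+\sum_{n\ge0}t^{\frac{n-d+1}2}\sum_{q=0}^n\int_{\pM}\tr(\nabla_r^qf\cdot b_{n,q}).
\end{multline}
We call $a_n(x)$ the {\it interior} and $b_{n,q}(x)$ the {\it boundary heat invariants}. The spectrum alone gives the case $f=1$, where only $q=0$ occurs.

The interior invariants are known in closed form. Let $\rho_x$ be the distance from $x$. For the Laplace--Beltrami operator, Polterovich [P] proved that
\begin{equation}\label{pol}
a_n(x)=(4\pi)^{-\frac d2}(-1)^n\sum_{j=0}^{\omega}\binom{\omega+\frac d2}{j+\frac d2}
\frac{\Delta^{j+n}(\rho_x^{2j})|_x}{4^j\,j!\,(j+n)!}
\end{equation}
with $\omega=3n$. Weingart [W] extended this to every $\omega\ge n$ and to all operators of Laplace type. Liu and Xu [LX] derived from it a graph expansion on K\"ahler manifolds.

These results say nothing about the $b_{n,q}$. They can be computed one after another from the parametrix of Seeley and Greiner; see [Sm] for plane domains. On a general manifold, explicit expressions have been found for $n\le4$ ([BG], [K], [BGKV]). To our knowledge no closed formula valid for all $n$ was known. In this paper we obtain one.

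\subsection{Main result}
In a collar of the boundary consider the commutator
$$N=r\Delta-\Delta r=2\nabla_r+\partial_r\log\theta,$$
where $\theta$ is the volume density in the collar, normalized by $\theta=1$ on $\pM$. Define operators $E$ and $J$ by
$$NE=0,\quad\gamma E=1,\qquad NJ=1,\quad\gamma J=0 .$$
In a frame parallel along the normal geodesics, $E\varphi=\theta^{-1/2}\varphi$ and $Ju=\frac12\theta^{-1/2}\int_0^r\theta^{1/2}u$. Put
$$T=J\Delta-E\beta,\qquad A=J\Delta J-\tfrac12E\gamma,$$
$$U_{2a}=(A\Delta)^aJ,\qquad U_{2a+1}=(A\Delta)^aA\qquad(a\ge0),$$
and
\begin{align}
X_m&=\frac{(-1)^m}2\sum_{a+c=m}T^cE\,(\Pi_-\gamma U_{a+1}+\beta U_a),\label{X}\\
Y_{m,q}&=\sum_{l=0}^m\frac1{2^l\,l!}\,\gamma N^lX_m\,r^{l+q}E.\label{Y}
\end{align}
The $Y_{m,q}$ are differential operators on $\pM$. They play the role of the powers of $\Delta$ in (\ref{pol}). For $x\in\pM$ let $\sigma_x$ be the distance from $x$ in the induced metric of $\pM$.

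\begin{theorem}\label{main}
Let $0\le q\le n$ and let $\omega\ge n-q$ be an integer. For every $x\in\pM$ and every section $\varphi$ of $V|_{\pM}$,
$$
b_{n,q}(x)\varphi(x)=\frac{(4\pi)^{-\frac{d-1}2}}{q!}\sum_{j=0}^{\omega}
\binom{\omega+\frac{d-1}2}{j+\frac{d-1}2}
\frac{(-1)^j\,Y_{n+2j,q}(\sigma_x^{2j}\varphi)|_x}{4^j\,j!\;\Gamma(j+\frac n2+1)} .
$$
\end{theorem}

Binomial coefficients are defined through the $\Gamma$-function. No integration is really involved, because on Taylor series in $r$
$$E\gamma=\sum_{l\ge0}\frac{(-r/2)^l}{l!}N^l,\qquad J=-\sum_{l\ge0}\frac{(-r/2)^{l+1}}{(l+1)!}N^l,$$
and only finitely many terms contribute. Thus in the Dirichlet case $Y_{m,q}$ is an explicit noncommutative polynomial in $\Delta$ and $r$.

One might hope for a shorter sum, or for a formula which, like (\ref{pol}), is linear in single powers of $\Delta$. Both hopes fail. In the next statement $\rho_x$ is taken in an extension of $M$, and $\sigma_x$ is extended to be constant along the normals.

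\begin{theorem}\label{opt}
Impose the Dirichlet condition.

{\rm(a)} If $d\ge2$ and $q<n$, the formula of Theorem \ref{main} with $\omega=n-q-1$ fails for some Laplace--Beltrami operator.

{\rm(b)} Let $d\ge3$. No finite linear combination of the quantities $\Delta^p(\rho_x^{2j}r^l)|_x$, with coefficients depending only on $d$, has the same integral over $\pM$ as $b_{2,0}$ for all Laplace--Beltrami operators.

{\rm(c)} For Schr\"odinger operators in any dimension the same is true of $b_{6,0}$, even if powers of $\sigma_x^2$ are admitted as further factors.
\end{theorem}

\subsection{Structure of the paper}
In section 2 we solve the resolvent equation in a boundary layer. The ansatz is the classical one of Vishik and Lyusternik [VL]. The operator $N$ comes from Savo's recursion for the heat content [Sa]. The new point is that the reflected part of the resolvent can be summed to all orders, which gives the $X_m$. In section 3 we adapt the construction of [Se] and [Gr] to show that, along the boundary, each term of the reflected heat kernel is a Gaussian times a polynomial of controlled degree. In section 4 we recover this polynomial at the origin from its moments, as Weingart does in the interior, and prove both theorems. Section 5 contains the application to analytic manifolds.

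\section{Boundary layer expansion of the resolvent}

\subsection{Boundary normal coordinates}\label{coord}
Fix $x\in\pM$. Let $y$ be normal coordinates on $\pM$ centered at $x$, and put $z=(y,r)$. Choose a local frame of $V|_{\pM}$ consisting of sections of the ranges of $\Pi_+$ and $\Pi_-$, and extend it by $E$. In this frame $N=2\partial_r$, $J=\frac12\int_0^r$, the operator $E$ is the extension constant in $r$, and the $\Pi_\pm$ are constant matrices. Moreover,
$$\Delta=-\partial_r^2+P,\qquad\beta=\Pi_+(\gamma\partial_r+S'\gamma),\qquad S'=S-\tfrac12\gamma\,\partial_r\log\theta .$$
Here $P$ has principal part $-\sum g^{ab}(y,r)\partial_{y_a}\partial_{y_b}$. It contains no $\partial_r$, since such a term would contribute to $N$.

Take Taylor series at $z=0$:
$$\Delta=\sum_{\nu\ge0}\Delta_\nu,\qquad S'=\sum_{\nu\ge1}S_\nu .$$
Here $\Delta_0=-\partial_r^2-\partial_y^2$ is the Euclidean Laplacian, $\Delta_\nu$ changes the degree of homogeneity by $\nu-2$, and $S_\nu$ is homogeneous of degree $\nu-1$. For $\nu\ge1$, the operator $\Delta_\nu$ is a sum of terms $c\,y^{\alpha'}r^a\partial_y^\alpha$ with constant matrices $c$ and
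\begin{equation}\label{deg}
|\alpha|+|\alpha'|\le2\nu .
\end{equation}
Indeed, $|\alpha'|+a=\nu-2+|\alpha|$ and $|\alpha|\le2$, which proves (\ref{deg}) for $\nu\ge2$. For $\nu=1$ we have $\alpha'=0$, because $\partial_yg^{ab}(0,0)=0$.

\subsection{Formal solutions}
Let $-k^2$ be the spectral parameter. Give $y$ and $r$ degree $1$ and $k$ degree $-1$. Let $\mathcal F$ be the space of formal sums $\sum_{n\ge n_0}w_n$, where $w_n$ is a vector-valued polynomial in $y,r,k,k^{-1}$, homogeneous of degree $n$. Suppose that an operator $Z$ on power series in $z$ does not involve $k$ and lowers degrees by at most $p$, where $p\geq1$. Then $1-k^{-p}Z$ is inverted on $\mathcal F$ by the geometric series, since only finitely many terms contribute in each degree. This applies to $\pm T$ with $p=1$ and to $A\Delta$ with $p=2$. We shall use the identities
$$e^{\pm kr}(\Delta+k^2)e^{\mp kr}=\Delta\pm kN,\qquad 1=E\gamma+JN .$$

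The next theorem describes the reflection of a source $e^{-kr}F$ placed in $r>0$. The pair $u_\pm$ is the free solution on the two sides of the boundary, and $u'$ is the correction to it.

\begin{theorem}\label{formal}
Let $F$ be a polynomial in $z$, let $v_\pm,w\in\mathcal F$, and put $u_\pm=e^{\mp kr}v_\pm$, $u'=e^{-kr}w$. Suppose that
$$(\Delta+k^2)u_+=e^{-kr}F,\qquad(\Delta+k^2)u_-=(\Delta+k^2)u'=0,$$
that $u_+$ and $u_-$ have the same Cauchy data at $r=0$, and that $u_++u'$ satisfies {\rm(\ref{bc})}. Then
$$w=\sum_{m\ge0}k^{-m-2}X_mF .$$
\end{theorem}

\begin{proof}
Put $v=v_++v_-$ and $\tilde v=v_+-v_-$. The hypotheses on $u_\pm$ become
$$\Delta v+kN\tilde v=F,\quad\Delta\tilde v+kNv=F,\quad\gamma\tilde v=0,\quad\gamma N\tilde v=2k\gamma v,$$
and the common Cauchy data of $u_\pm$ are those of $v/2$. The first, third and fourth equations give
$$\tilde v=k^{-1}J(F-\Delta v),\qquad\gamma v=\tfrac12k^{-2}\gamma(F-\Delta v).$$
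The second equation now yields
$$v=E\gamma v+k^{-1}J(F-\Delta\tilde v)=k^{-1}JF-k^{-2}A(F-\Delta v).$$
Therefore
$$v=(1-k^{-2}A\Delta)^{-1}(k^{-1}J-k^{-2}A)F=\sum_{a\ge0}(-1)^ak^{-a-1}U_aF .$$

Next let $\psi=\Pi_-\gamma u'-k^{-1}\beta u'=\gamma w-k^{-1}\beta w$. From $\Delta w+kNw=0$ we get
$$w=E\gamma w-k^{-1}J\Delta w=E\psi-k^{-1}Tw,$$
so $w=\sum_c(-k)^{-c}T^cE\psi$. Finally, the boundary conditions and $\gamma U_0=0$ give
$$\psi=-\tfrac12(\Pi_-\gamma v-k^{-1}\beta v)=\tfrac12\sum_{a\ge0}(-1)^ak^{-a-2}(\Pi_-\gamma U_{a+1}+\beta U_a)F .$$
Multiplying the two series we obtain (\ref{X}).
\end{proof}

Note that $J$ raises the order of vanishing at $r=0$ by one, $A$ does not lower it, and $\Delta$ lowers it by at most two. So $U_a$ lowers it by at most $a-1$, and
\begin{equation}\label{van}
X_mF=0\quad\text{if $F$ is divisible by $r^{m+1}$.}
\end{equation}

\section{Heat invariants in boundary normal coordinates}

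\subsection{The free kernel}\label{free}
Extend $M$, $V$ and $\Delta$ to a closed manifold, and let $\tilde K(t,z,z')$ be the heat kernel of the extension. We write $z'=(y',s)$ and regard all kernels as matrices, taken with respect to the measure $dz'$. Away from the diagonal, $\tilde K$ and its derivatives are $O(t^\infty)$. Near it,
$$\tilde K\sim t^{-d/2}e^{-\rho_z(z')^2/4t}\sum_{j\ge0}t^j\Theta_j(z,z')$$
with smooth $\Theta_j$, and the expansion may be differentiated (see [MP] and [BGV, Theorem 2.30]).

Write $\rho_z(z')^2$ as a quadratic form in $z-z'$ with smooth coefficients. Expand these coefficients and the $\Theta_j$ at $z=z'=0$. This gives a series $\sum\tilde K_\nu$, where $\tilde K_\nu$ is a polynomial in $z,z',t^{\pm1}$ times the Euclidean heat kernel, homogeneous of degree $\nu-d$ under
\begin{equation}\label{scal}
(t,z,z')\mapsto(\varepsilon^2t,\varepsilon z,\varepsilon z').
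\end{equation}
If $z=(y,0)$ and $z'=(0,s)$, then $|z-z'|^2=|z|^2+|z'|^2$. At such points Taylor's formula gives
\begin{equation}\label{rem}
\partial_t^a\partial_z^\alpha\Big(\tilde K-\sum_{\nu<L}\tilde K_\nu\Big)=O\big(t^{(L-d-|\alpha|)/2-a}\big),
\end{equation}
uniformly for small $y$ and $s$.

The heat equation and its initial condition split into homogeneous components. Hence, for $k>0$, the operators $G_\nu$ with kernels $\int_0^\infty e^{-k^2t}\tilde K_\nu\,dt$ are given on tempered distributions by
\begin{equation}\label{G}
G_0=(\Delta_0+k^2)^{-1},\qquad G_\nu=-G_0\sum_{\mu=1}^\nu\Delta_\mu G_{\nu-\mu}.
\end{equation}

Let $\eta\in\mathbb R^{d-1}$ and $\kappa=(k^2+|\eta|^2)^{1/2}$. We consider polynomials in $y,\eta,r,s,\kappa,\kappa^{-1}$. They are graded by giving $y,r,s$ degree $1$ and $\eta,\kappa$ degree $-1$. By the {\it tangential degree} we mean the ordinary total degree in $y$ and $\eta$. If $F$ is polynomial in $y$, then
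$$G_0(e^{iy\cdot\eta}F)=e^{iy\cdot\eta}\sum_{p\ge0}(\kappa^2-\partial_r^2)^{-p-1}(2i\eta\cdot\partial_y+\partial_y^2)^pF .$$
The sum is finite, and $(\kappa^2-\partial_r^2)^{-1}$ is convolution with $e^{-\kappa|r|}/2\kappa$. So $G_0$ preserves the class of functions $e^{iy\cdot\eta-\kappa|r-s|}F$, with $F$ polynomial on each side of $r=s$. It maps this class to $C^1$ functions and does not raise the tangential degree. By (\ref{deg}) and (\ref{G}),
\begin{equation}\label{u0}
u^0_\nu:=G_\nu\big(e^{iy\cdot\eta}\delta(r-s)\big)=e^{iy\cdot\eta-\kappa(s-r)}g_\nu\qquad(r<s),
\end{equation}
where $g_\nu$ is a homogeneous polynomial of degree $\nu+1$ and tangential degree at most $2\nu$.

\subsection{The reflected kernel}
\begin{lemma}\label{w}
There are unique polynomials $w_\nu$ such that the functions $u'_\nu=e^{iy\cdot\eta-\kappa(r+s)}w_\nu$ and $u_\nu=u_\nu^0+u'_\nu$ satisfy, for $s>0$,
$$k^2u'_\nu+\sum_{\mu=0}^\nu\Delta_\mu u'_{\nu-\mu}=0,$$
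$$\Pi_-\gamma u_\nu=0,\qquad\Pi_+\gamma\Big(\partial_ru_\nu+\sum_{\mu=1}^\nu S_\mu u_{\nu-\mu}\Big)=0 .$$
The polynomial $w_\nu$ is homogeneous of degree $\nu+1$ and has tangential degree at most $2\nu$.
\end{lemma}

\begin{proof}
We use induction on $\nu$. With $\mathcal D=\partial_r^2+2i\eta\cdot\partial_y+\partial_y^2$, the conditions read
$$(2\kappa\partial_r-\mathcal D)w_\nu=F_\nu,\qquad\gamma w_\nu-\kappa^{-1}\Pi_+\gamma\partial_rw_\nu=\psi_\nu .$$
The right-hand sides are already known. They are homogeneous of degrees $\nu-1$ and $\nu+1$. By (\ref{deg}) and (\ref{u0}), their tangential degrees are at most $2\nu$. The two equations are equivalent to
$$(1-\kappa^{-1}Z)w_\nu=E\psi_\nu+\kappa^{-1}JF_\nu,\qquad Z=J\mathcal D+E\Pi_+\gamma\partial_r .$$
The operator $Z$ strictly lowers the weighted degree in which $y$ counts twice, $r$ counts once and the other variables do not count. So the geometric series terminates. Also, $\kappa^{-1}Z$ preserves homogeneity and does not raise the tangential degree.
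\end{proof}

To return to the time variable, define functions $h_p(t,\tau)$, $p\in\mathbb Z$, by
$$h_1=(\pi t)^{-1/2}e^{-\tau^2/4t},\qquad h_{p-1}=-\partial_\tau h_p,\qquad h_p(t,+\infty)=0 .$$
For $\tau>0$ we have $\int_0^\infty e^{-\kappa^2t}h_p\,dt=\kappa^{-p}e^{-\kappa\tau}$ and $|h_p|\le C_pt^{p/2-1}e^{-\tau^2/5t}$. Let $K'_\nu(t,z,z')$ be obtained from $w_\nu$ by the substitution
\begin{multline}\label{sub}
y^{\alpha'}r^as^b\eta^\alpha\kappa^{-p}\ \longmapsto\\
y^{\alpha'}r^as^b\,h_p(t,r+s)\,(-i\partial_y)^\alpha\frac{e^{-|y-y'|^2/4t}}{(4\pi t)^{(d-1)/2}} .
\end{multline}
Then $K'_\nu$ is homogeneous of degree $\nu-d$ under (\ref{scal}). Its Laplace transform $G'_\nu=\int_0^\infty e^{-k^2t}K'_\nu\,dt$ satisfies
\begin{equation}\label{FL}
\int G'_\nu(z,z')e^{iy'\cdot\eta}\,dy'=u'_\nu .
\end{equation}
The Fourier and Laplace transforms are injective. So for $s>0$ the series $\sum K'_\nu$ solves the heat equation, and $\sum(\tilde K_\nu+K'_\nu)$ satisfies (\ref{bc}), in each degree of homogeneity.

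\subsection{Computation of heat invariants}
\begin{theorem}\label{loc}
In the frame of section \ref{coord},
$$b_{n,q}(x)=\frac1{q!}\int_0^\infty s^qK'_{n-q}\big(1,(0,s),(0,s)\big)\,ds .$$
\end{theorem}

\begin{proof}
We use the following standard estimate. If $v$ is smooth on $[0,1]\times M$ and vanishes to infinite order at $t=0$, then
\begin{equation}\label{ap}
\sup_M|v(t)|\le C\big(\|(\partial_t+\Delta)v\|+\|\Pi_-\gamma v\|+\|\beta v\|\big).
\end{equation}
The norms are $C^p$ norms over the time interval $[0,t]$, and $p$ depends only on $d$. To see this, subtract an extension of the boundary data and bound the time derivatives of $v$ in $L^2$ by Duhamel's formula. Then apply elliptic regularity for (\ref{bc}) and the Sobolev embedding.

Let $K$ be the heat kernel of the problem (\ref{bc}). For an interior point $z'$, the difference $(K-\tilde K)(t,\cdot,z')$ solves the heat equation with zero initial data. Its boundary data are smooth and vanish to infinite order at $t=0$. Hence the difference is itself smooth and vanishes to infinite order at $t=0$. Fix a small $\delta>0$. For $z'$ at distance at least $\delta$ from $\pM$, (\ref{ap}) shows that $K-\tilde K=O(t^\infty)$ uniformly.

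Now let $z'=(0,s)$, $0<s\le\delta$. Take a cutoff function $\zeta$ supported in the coordinate chart and equal to $1$ near the segment $\{y=0,\ 0\le r\le\delta\}$, and put
$$v=K-\tilde K-\zeta\sum_{\nu<L}K'_\nu .$$
By (\ref{sub}), for some $c>0$,
$$|\partial_t^a\partial_z^\alpha K'_\nu|\le Ct^{(\nu-d-|\alpha|)/2-a}e^{-c(|y|^2+(r+s)^2)/t}.$$
We combine this with (\ref{rem}) and Taylor's formula for the coefficients of $\Delta$ and $S'$. All homogeneous terms of low order cancel by Lemma \ref{w}. So $(\partial_t+\Delta)v$, $\Pi_-\gamma v$ and $\beta v$ are $O(t^{(L-d)/2-1})$, and each differentiation costs at most a factor $t^{-1}$. The bounds are uniform in $s$ and, by compactness, in $x$. By (\ref{ap}), $v=O(t^{L/2-C})$ with $C$ independent of $L$.

The kernel $\tilde K$ gives the first sum in (\ref{trace}). At $y'=0$ the measure $dy'$ is the Riemannian measure of $\pM$. So the second sum is the integral over $x\in\pM$ of the series
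$$\sum_\nu\int_0^\delta\tr\big[f(0,s)K'_\nu(t,(0,s),(0,s))\big]\,ds .$$
Expand $f$ in powers of $s$. Our frame is a scalar multiple of a parallel one, so $\partial_r^qf=\nabla_r^qf$. We may replace $\delta$ by $\infty$ with an error $O(t^\infty)$. By homogeneity, the term containing $s^qK'_\nu$ is then proportional to $t^{(\nu+q-d+1)/2}$, and the theorem follows.
\end{proof}

\section{Invariance and a combinatorial identity}

\subsection{A combinatorial identity}
The following lemma is the inversion used in [W, \S2].

\begin{lemma}\label{inv}
Let $Q$ be a polynomial on $\mathbb R^{d-1}$ with homogeneous components $Q_p$, and let $I_j=\int Q(y)|y|^{2j}e^{-|y|^2/4}dy$. Then
$$\sum_{j=0}^\omega\binom{\omega+\frac{d-1}2}{j+\frac{d-1}2}\frac{(-1)^jI_j}{4^jj!}
=\sum_{p\ge0}\binom{\omega-p}{\omega}\int Q_{2p}(y)e^{-|y|^2/4}dy .$$
If $\deg Q\le2\omega$, the right-hand side equals $(4\pi)^{(d-1)/2}Q(0)$.
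\end{lemma}

\begin{proof}
Odd components contribute nothing. For $Q=Q_{2p}$, polar coordinates give
$$\frac{(-1)^jI_j}{4^jj!}=\binom{-p-\frac{d-1}2}{j}I_0 .$$
By Vandermonde's identity,
$$\sum_{j=0}^\omega\binom{\omega+\frac{d-1}2}{\omega-j}\binom{-p-\frac{d-1}2}{j}=\binom{\omega-p}{\omega}.$$
Here $\binom a\omega=a(a-1)\cdots(a-\omega+1)/\omega!$, so the last coefficient vanishes for $1\le p\le\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}
We first identify the operators $G'_\nu$ with the series of Theorem \ref{formal}. Let $F$ be a homogeneous polynomial in $z$. Differentiating (\ref{FL}) at $\eta=0$, we see that $\int G'_\nu(z,z')F(z')\,dy'$ is $e^{-k(r+s)}$ times a polynomial in $y,r,s,k^{\pm1}$. Hence
$$w^F_\nu:=e^{kr}\int_0^\infty\!\!\int G'_\nu(z,z')\,e^{-ks}F(z')\,dy'\,ds$$
is a polynomial in $y,r,k^{\pm1}$, homogeneous of degree $\nu+2+\deg F$.

By section \ref{free} with $\eta=0$ and $s=0$, the function $G_\nu(1_{r>0}e^{-kr}F)$ is $C^1$. For $\pm r>0$ it is $e^{\mp kr}$ times a polynomial of the same degree. Sum over $\nu$. By (\ref{G}) and Lemma \ref{w}, the three resulting series satisfy the hypotheses of Theorem \ref{formal}. Thus
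\begin{equation}\label{id}
\sum_\nu w^F_\nu=\sum_mk^{-m-2}X_mF .
\end{equation}

Both sides of the formula to be proved are local and linear in $\varphi$. Near $x$, any section is a linear combination of sections that belong to frames of the kind used in section \ref{coord}. So we may assume that $\varphi$ is a constant vector in our frame. Put $\nu=n-q$ and
$$\Psi(t,y')=\frac1{q!}\int_0^\infty s^qK'_\nu\big(t,(0,s),(y',s)\big)\varphi\,ds .$$
By Lemma \ref{w}, (\ref{sub}) and homogeneity,
$$\Psi(t,y')=t^{(n-d+1)/2}\,Q(y'/\sqrt t)\,e^{-|y'|^2/4t},$$
where $Q$ is a polynomial of degree at most $2\nu\le2\omega$. By Theorem \ref{loc}, $Q(0)=b_{n,q}(x)\varphi(x)$. It remains to find the moments $I_j$ of $Q$.

We have $\int\Psi|y'|^{2j}dy'=I_j\,t^{j+n/2}$. Write
$$\int G'_\nu\big((0,r),(y',s)\big)|y'|^{2j}\varphi\,dy'=e^{-k(r+s)}\sum_lr^lc_l(s,k),$$
where the sum is finite. Put $r=s$, multiply by $s^q$ and integrate in $s$. This gives the Laplace transform of $q!\,I_j\,t^{j+n/2}$, that is,
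$$q!\,\Gamma(j+\tfrac n2+1)\,I_j\,k^{-n-2j-2}=\sum_l\int_0^\infty e^{-2ks}s^{l+q}c_l(s,k)\,ds .$$

The $l$-th integral on the right is the coefficient of $r^l$ in $w_\nu^{F_l}|_{y=0}$, where $F_l=r^{l+q}|y|^{2j}\varphi$. The polynomial $w_\nu^{F_l}$ is the component of degree $n+2j+2+l$ of the series (\ref{id}) for $F_l$. So that coefficient equals
$$k^{-n-2j-2}\,\frac1{l!}\,(\partial_r^lX_{n+2j}F_l)(0).$$
By (\ref{van}) it vanishes for $l>n+2j$. Since $\partial_r=N/2$ and $|y|=\sigma_x$, we obtain
\begin{equation}\label{mom}
I_j=\frac{Y_{n+2j,q}(\sigma_x^{2j}\varphi)|_x}{q!\,\Gamma(j+\frac n2+1)} .
\end{equation}
Lemma \ref{inv} completes the proof. \qed

\subsection{Remarks}
Let $\Delta$ be the Laplace--Beltrami operator with the Dirichlet condition. Denote by $\mathrm{II}$ the second fundamental form, with the sign that makes it positive for a ball. From (\ref{X}) and (\ref{Y}),
$$Y_{0,0}=-\tfrac14,\qquad Y_{1,0}=0,\qquad Y_{1,1}=-\tfrac18,\qquad Y_{3,0}=\tfrac18\,\partial_rP|_{r=0},$$
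and $(\partial_rP)\sigma_x^2|_x=-4\tr\mathrm{II}$. Theorem \ref{main} gives
$$b_{0,0}=-\tfrac14(4\pi)^{-\frac{d-1}2},\qquad b_{1,0}=\tfrac13(4\pi)^{-\frac d2}\tr\mathrm{II},\qquad b_{1,1}=-\tfrac12(4\pi)^{-\frac d2},$$
in agreement with [BG].

If the collar is a product, then $Y_{2p,0}=-\frac14(-\Delta_{\pM})^p$ and $b_{2n,0}=-\frac14a_n(\pM)$. In this case Theorem \ref{main} reduces to (\ref{pol}) on $\pM$, for every $\omega\ge2n$.

\subsection{Proof of Theorem \ref{opt}}
(a) Take a manifold whose collar is a torus times an interval, with metric $dr^2+(1+r)^{-1}|dy|^2$. Then $P=-(1+r)\partial_y^2+W_0(r)$ for some function $W_0$. Put $\nu=n-q$. The polynomial $w_\nu$ does not depend on $y$, and it depends on $\eta$ through $|\eta|^2$. Its term of tangential degree $2\nu$ is not affected by $W_0$. Multiplied by $e^{-\kappa(r+s)}$, this term is therefore $|\eta|^{2\nu}$ times the coefficient of $\varepsilon^\nu$ in the reflected Green function of $-\partial_r^2+\kappa^2+\varepsilon r$.

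That function is $-g\,\psi(r)\psi(s)$, where $g$ is the value of the free Green function at $(0,0)$ and $\psi$ is the decaying solution with $\psi(0)=1$. As formal series in $\varepsilon$,
$$g=\int_0^\infty\frac{e^{-\kappa^2t+\varepsilon^2t^3/12}}{\sqrt{4\pi t}}\,dt,\qquad\psi=\sum_{c\ge0}(-\varepsilon)^c(G_Dr)^ce^{-\kappa r}.$$
Here $G_D$ is the Dirichlet inverse of $\kappa^2-\partial_r^2$ on the half-line, and its kernel is positive. So the coefficient of $(-\varepsilon)^\nu$ in $g\,\psi(s)^2$ is positive for $s>0$.

Consequently the polynomial $Q$ of section \ref{pf} is radial and has degree exactly $2\nu$. By (\ref{mom}) and Lemma \ref{inv}, the formula with $\omega=\nu-1$ is in error by a nonzero multiple of $\int Q_{2\nu}e^{-|y|^2/4}dy\ne0$.

\smallskip
(b) Let $M$ be the product of a Euclidean $3$-ball of radius $R$ and a flat torus. In flat space, averaging over rotations about $x$ shows that $\Delta^p(\rho_x^{2j}u)|_x$ is a universal multiple of $\Delta^{p-j}u|_x$, and is zero if $p<j$. Moreover,
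$$\Delta^pr^l=(-1)^p(R-r)^{-1}\partial_r^{2p}\big((R-r)r^l\big).$$
At $r=0$ this is a constant if $l=2p$, a constant times $R^{-1}$ if $l=2p-1$, and zero otherwise. So every linear combination in question has the form $c_0+c_1R^{-1}$. On the other hand, by [BG],
$$b_{2,0}=-\frac{7(\tr\mathrm{II})^2-10|\mathrm{II}|^2}{384\,(4\pi)^{(d-1)/2}}=-\frac{1}{48\,(4\pi)^{(d-1)/2}R^2}.$$

\smallskip
(c) Take the product of an interval and a flat torus, with a potential equal to $W=c_0+c_1r+\frac12c_2r^2$ near the boundary. Here $\rho_x^2=r^2+\sigma_x^2$. So every quantity in question is a linear combination of the numbers $(H^pr^l)(0)$, where $H=-\partial_r^2+W$. For a polynomial in $c_0,c_1,c_2$ put
$$\ell=[c_0^3]+3[c_0c_2]-4[c_1^2],$$
where brackets denote coefficients.

The formal solution $e^{-tH}e^{\xi r}$ is the exponential of a quadratic polynomial in $r$. Solving for its coefficients modulo $c_1c_2$ and $c_2^2$, we find that its value at $r=0$ is
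$$\exp\Big(\xi^2t-c_0t-c_1\xi t^2+\tfrac13c_1^2t^3-c_2\big(\tfrac12t^2+\tfrac23\xi^2t^3\big)\Big).$$
Up to the common factor $e^{\xi^2t}$, the coefficients of $c_0^3$, $c_0c_2$ and $c_1^2$ are
$$-\tfrac16t^3,\qquad\tfrac12t^3+\tfrac23\xi^2t^4,\qquad\tfrac13t^3+\tfrac12\xi^2t^4 .$$
Hence $\ell$ annihilates every $(H^pr^l)(0)$.

Up to a constant factor, $b_{6,0}$ is the corresponding invariant of $H$. Let $G$ be the Green function of $H+k^2$ on the line, and $g=G(0,0)$. The reflected Green function is $-G(r,0)G(0,s)/g$, and its trace over both half-lines is $(2k)^{-1}\partial_k\log g$. The two half-lines contribute equally to the terms even in $c_1$. So $b_{6,0}$ is a nonzero multiple of the coefficient of $k^{-6}$ in $\log(2kg)$. By [GD],
$$2kg=1-\frac{c_0}{2k^2}+\frac{3c_0^2-c_2}{8k^4}-\frac{10c_0^3-10c_0c_2-5c_1^2}{32k^6}+\cdots .$$
That coefficient is therefore $-\frac16c_0^3+\frac14c_0c_2+\frac5{32}c_1^2$, on which $\ell$ equals $-\frac1{24}\neq0$. \qed

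\section{Application to the growth of heat invariants}

\subsection{Real analytic manifolds}
Berry and Howls [BH] conjectured an asymptotic formula for the high-order heat invariants of plane domains. In our notation it predicts growth like $\Gamma(n/2)$, up to exponential factors. For closed real analytic manifolds, van den Berg, Gilkey and Kirsten [BGK] proved the analogous upper bound $|a_n|\le C^{n+1}n!$; see also [LLT]. They showed as well that no such bound holds in the smooth category. A factorial bound is used in the recent preprint [An] to detect analyticity of a strictly convex plane domain from its spectrum.

Theorem \ref{main} gives the upper bound for the boundary invariants in full generality. It does not give the asymptotic formula of [BH].

\begin{theorem}\label{growth}
Suppose that $M$, $V$, $\Delta$ and the conditions {\rm(\ref{bc})} are real analytic up to the boundary. Then there is a constant $C$ such that for all $0\le q\le n$ and $x\in\pM$,
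$$|b_{n,q}(x)|\le\frac{C^{n+1}}{q!}\,\Gamma\Big(\frac n2+1\Big).$$
In general the bound cannot be improved, except for the value of $C$.
\end{theorem}

\subsection{Proof of Theorem \ref{growth}}
We use majorants. Write $u\ll\Phi$ if each Taylor coefficient of each component of $u$ is bounded in absolute value by the corresponding coefficient of $\Phi$. Put $\tau=y_1+\dots+y_{d-1}+r$. The coordinates and the frame of section \ref{coord} can be chosen analytic. Then there are $C_0$ and $R\le1$, independent of $x$, such that $S'$ and the coefficients of $P$ are $\ll C_0(1-\tau/2R)^{-1}$.

The series $\Phi_p=p!\,(R-\tau)^{-p-1}$ satisfy
\begin{gather*}
\partial_r\Phi_p=\partial_{y_a}\Phi_p=\Phi_{p+1},\qquad\Phi_p\ll\Phi_{p+1},\qquad E\gamma\Phi_p\ll\Phi_p,\\
J\Phi_{p+1}\ll\Phi_p,\qquad(1-\tau/2R)^{-1}\Phi_p\ll2\Phi_p .
\end{gather*}
So, up to constants independent of $p$, the operators $\Delta$, $\beta$, $J$, $T$ and $A$ change the index $p$ of a majorant by $2$, $1$, $-1$, $1$ and $0$ respectively. For $J$ and $A$ we need $p\ge1$. By (\ref{X}), $F\ll\Phi_1$ implies $X_mF\ll C_1^{m+1}\Phi_{m+1}$.

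This applies to $F=r^{l+q}|y|^{2j}\varphi$, where $\varphi$ is a vector of the frame, because $F\ll\tau^{l+q+2j}\ll\Phi_1$. Hence
$$\big|Y_{m,q}(\sigma_x^{2j}\varphi)|_x\big|\le C_1^{m+1}\sum_{l=0}^m\frac{(m+l+1)!}{l!\,R^{m+l+2}}\le C_2^{m+1}m!\,.$$
Take $\omega=n$ in Theorem \ref{main}, so that $m=n+2j\le3n$. Since $m!\le2^m\Gamma(\frac m2+1)^2$,
$$\frac{(n+2j)!}{j!\,\Gamma(j+\frac n2+1)}\le2^{n+2j}\binom{j+\frac n2}{j}\Gamma\Big(\frac n2+1\Big)\le2^{5n}\,\Gamma\Big(\frac n2+1\Big).$$
The binomial coefficients in Theorem \ref{main} are at most $2^{n+d}$. This proves the bound.

For sharpness take $M=S^2\times[0,1]$ with the Dirichlet condition, so that $b_{2n,0}=-\frac14a_n(S^2)$. By [Mu], the heat trace of the unit sphere has the expansion
$$e^{t/4}\Big(t^{-1}+\sum_{n\ge1}(1-2^{1-2n})\frac{|B_{2n}|}{n!}\,t^{n-1}\Big),$$
where $B_{2n}$ are the Bernoulli numbers. All terms are positive, and $|B_{2n}|\ge2(2n)!\,(2\pi)^{-2n}$. Therefore $|b_{2n,0}|\ge(16\pi)^{-1}(2\pi)^{-2n}\,n!$. \qed

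\section*{References}
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[An] Boundary analyticity and the Dirichlet spectrum of strictly convex plane domains, preprint, arXiv:2612.42616.

[BGK] M. van den Berg, P. Gilkey, K. Kirsten, Growth of heat trace and heat content asymptotic coefficients, J. Funct. Anal. 261 (2011), 2293--2322.

[BGV] N. Berline, E. Getzler, M. Vergne, Heat kernels and Dirac operators, Springer-Verlag, 1992.

[BH] M.V. Berry, C.J. Howls, High orders of the Weyl expansion for quantum billiards: resurgence of periodic orbits, and the Stokes phenomenon, Proc. R. Soc. Lond. A 447 (1994), 527--555.

[BG] T. Branson, P. Gilkey, The asymptotics of the Laplacian on a manifold with boundary, Comm. Partial Differential Equations 15 (1990), 245--272.

[BGKV] T. Branson, P. Gilkey, K. Kirsten, D. Vassilevich, Heat kernel asymptotics with mixed boundary conditions, Nucl. Phys. B 563 (1999), 603--626.

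[GD] I.M. Gelfand, L.A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math. Surveys 30:5 (1975), 77--113.

[G] P. Gilkey, Invariance theory, the heat equation, and the Atiyah--Singer index theorem, 2nd ed., CRC Press, 1995.

[Gr] P. Greiner, An asymptotic expansion for the heat equation, Arch. Rational Mech. Anal. 41 (1971), 163--218.

[K] K. Kirsten, The $a_5$ heat kernel coefficient on a manifold with boundary, hep-th/9708081.

[LLT] S. Li, Y. Li, X. Tang, Heat kernel and resurgence, arXiv:2606.21909.

[LX] K. Liu, H. Xu, Heat kernel coefficients on K\"ahler manifolds, arXiv:1311.5510.

[MP] S. Minakshisundaram, \AA. Pleijel, Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds, Canadian J. Math. 1 (1949), 242--256.

[Mu] H.P. Mulholland, An asymptotic expansion for $\sum(2n+1)e^{-\sigma(n+1/2)^2}$, Proc. Cambridge Philos. Soc. 24 (1928), 280--289.

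[P] I. Polterovich, Heat invariants of Riemannian manifolds, Israel J. Math. 119 (2000), 239--252.

[Sa] A. Savo, Uniform estimates and the whole asymptotic series of the heat content on manifolds, Geom. Dedicata 73 (1998), 181--214.

[Se] R. Seeley, The resolvent of an elliptic boundary problem, Amer. J. Math. 91 (1969), 889--920; Analytic extension of the trace associated with elliptic boundary problems, ibid., 963--983.

[Sm] L. Smith, The asymptotics of the heat equation for a boundary value problem, Invent. Math. 63 (1981), 467--493.

[VL] M.I. Vishik, L.A. Lyusternik, Regular degeneration and boundary layer for linear differential equations with small parameter, Uspekhi Mat. Nauk 12:5 (1957), 3--122.

[W] G. Weingart, A characterization of the heat kernel coefficients, math/0105144.

\end{document}
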